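\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Single-Image Bright Soliton Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem of bright soliton interference is studied in the mean-field approximation. For any number of solitons, not all of the same velocity, we prove that one density image generically determines the number of solitons, the nonlinear coefficient and the whole wave function. Only a global phase, a Galilean boost and complex conjugation remain undetermined, and no image can detect these. For almost all amplitudes and velocities the statement holds at every instant, for all positions and phases. For solitons of equal amplitude it holds at all times outside a discrete set. For two solitons we give a closed-form readout valid at every stage of the collision. As an application, we find and remove a nonlinear bias of fringe counting in soliton gravimetry.
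\end{abstract}
\maketitle

\section{Introduction}

An interference pattern stores phase information in a density. For two plane waves the information is easy to read, since the spacing of the fringes gives the difference of the wave numbers and their position gives the relative phase. Bright solitons in a Bose-Einstein condensate (BEC) are attractive for interferometry because they do not spread. Their fringes and phase-dependent collisions have been observed \cite{McDonald,Nguyen,Wales}, and interferometers based on recombination at a barrier have been proposed \cite{Polo,Helm}. Overlapping solitons do not superpose linearly, however. Imaging also usually destroys the condensate, so one would like to know how much a single picture of the nonlinear pattern reveals.

Zhao, Xin, Yang and Yang \cite{Zhao}, building on Ref.~\cite{Zhao16}, showed how to extract three quantities from the collision of two solitons. The relative velocity comes from the spatial period. The relative phase comes from a ratio of peak heights, through a formula for identical counter-propagating solitons. The nonlinear coefficient comes from the temporal period, which requires a sequence of images and unequal amplitudes. Analogous period laws hold for two-component solitons \cite{Qin}. These works do not ask whether the pattern determines the state, and their readout formulas concern two solitons.

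Known uniqueness results use other data. Pineau, Ramos and Taylor \cite{Pineau} recently proved that an $L^2$ solution of the cubic equation with a given coefficient is determined, up to a constant phase, by its density on a whole time interval. Methods based on the nonlinear Fourier transform start from the complex field \cite{Aref,Dremov}. Solitons of the Kadomtsev-Petviashvili equation can be reconstructed from their contour plots \cite{KW,CK}, but there the field itself is observed. In the linear setting, a trigonometric sum with distinct frequency differences can be recovered from its modulus \cite{BP}. We know of no earlier uniqueness theorem for one density image of a general multisoliton.

In this paper we prove such a theorem for any number of solitons, with that number and the nonlinear coefficient both unknown. The image is first converted into a finite sum of exponentials, and the lost phase is then recovered by factorization. That irreducibility gives uniqueness is a classical idea in multidimensional phase retrieval \cite{Bruck,Hayes}. It applies to our one-dimensional image because the exponents spread over the complex plane when the velocities differ. The main work is to prove the irreducibility and to exclude other values of the coefficient. We then apply the two-soliton readout to the gravimeter of Ref.~\cite{Zhao}.

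\section{Theoretical results of single-image soliton interferometry}

In dimensionless units, a cigar-shaped attractive BEC with negligible axial trapping obeys
\begin{equation}\label{nls}
iU_t+U_{xx}+2\gamma|U|^2U=0,\qquad \gamma>0 .
\end{equation}
We call $U$ at a fixed time a \emph{snapshot} and $\rho=|U|^2$ its \emph{image}. The snapshots $e^{i(\theta+k_0x)}U$ and $e^{i(\theta+k_0x)}\bar U$, with $\theta,k_0$ real, have the same image as $U$. We call them \emph{equivalent} to $U$.

Let soliton $j=1,\dots,N$ have amplitude $\eta_j/\sqrt\gamma>0$, velocity $2k_j$, position parameter $x_j$ and phase $\phi_j$. Put
\begin{equation}\label{data}
\kappa_j=\eta_j+ik_j,\quad \kappa_{j+N}=-\eta_j+ik_j,\quad
b_j=e^{-\eta_jx_j+i\phi_j},\quad b_{j+N}=-e^{\eta_jx_j+i\phi_j}.
\end{equation}
The $2N$ points $\kappa_j$ are assumed distinct, and the time evolution is $b_j(t)=b_j(0)e^{i\kappa_j^2t}$. For $0\le m\le 2N$ define
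\begin{equation}\label{tau}
\tau_m(x)=\sum_{|I|=m}\frac{\prod_{j\in I}b_je^{\kappa_jx}}{\prod_{j\in I,\,l\notin I}(\kappa_j-\kappa_l)},
\qquad I\subset\{1,\dots,2N\},
\end{equation}
and set $\tau_{-1}=\tau_{2N+1}=0$. By the Cauchy-Binet formula, $(-1)^{m(m-1)/2}\tau_m$ is the $m\times m$ Hankel determinant of the $x$-derivatives of $\tau_1$. Jacobi's identity therefore gives the Toda equation
\begin{equation}\label{toda}
\tau_m^2\,(\ln\tau_m)''=-\tau_{m+1}\tau_{m-1}.
\end{equation}
The pairing in Eq.~(\ref{data}) gives $\bar\tau_m=(-1)^m\tau_{2N-m}/\tau_{2N}$ for real $x$. The $N$-soliton solution of Zakharov and Shabat \cite{ZS}, in its standard Wronskian form \cite{HOS}, is
\begin{equation}\label{sol}
U=\frac{1}{\sqrt\gamma}\frac{\tau_{N+1}}{\tau_N},\qquad
\bar U=-\frac{1}{\sqrt\gamma}\frac{\tau_{N-1}}{\tau_N},\qquad
\gamma\rho=(\ln\tau_N)''.
\end{equation}
Since $\rho\ge0$, the function $\tau_N$ has no real zeros. The snapshots equivalent to $U$ are again of this form. In particular, conjugation reverses all $k_j$ and $\phi_j$.

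Three quantities can be computed directly from an image:
\begin{equation}
\mathcal N=\int\rho\,dx,\qquad X=\frac1{\mathcal N}\int x\rho\,dx,\qquad
\Phi(x)=\frac12\int|x-y|\,\rho(y)\,dy .
\end{equation}
Because $\Phi''=\rho$, the function $e^{\gamma\Phi}$ equals $\tau_N$ up to an exponential factor.

\medskip\noindent\emph{Two solitons.} Write $s=\eta_1+\eta_2$, $d=\eta_1-\eta_2$, $K=k_1-k_2$, $\phi=\phi_1-\phi_2$ and $\zeta=\eta_1x_1-\eta_2x_2$.

\begin{theorem}\label{two}
Let $N=2$ and $K\ne0$. At every time, the most slowly decaying oscillatory term of $\rho$ as $x\to+\infty$ has decay rate $s$ and wave number $|K|$. Moreover $\gamma=2s/\mathcal N$, and
\begin{equation}\label{read}
\tfrac12e^{\gamma\Phi(x)}-\cosh s(x-X)=(1+C)\cosh(dx-\zeta)-C\cos(Kx+\phi),
\qquad C=\frac{s^2-d^2}{d^2+K^2}.
\end{equation}
Hence, among two-soliton snapshots with arbitrary nonlinear coefficient, the image determines $\gamma$ and determines $U$ up to equivalence.
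\end{theorem}

\begin{proof}
Put $X_0=(\eta_1x_1+\eta_2x_2)/s$. Adding the six terms of Eq.~(\ref{tau}) shows that $\tau_2$ is an exponential factor times
\begin{equation}\label{T}
\mathcal T=\cosh s(x-X_0)+(1+C)\cosh(dx-\zeta)-C\cos(Kx+\phi).
\end{equation}
So $\gamma\Phi-\ln2\mathcal T$ is affine. As $x\to\pm\infty$ we have $\ln2\mathcal T=s|x-X_0|+o(1)$ and $\Phi=\frac12\mathcal N|x-X|+o(1)$. Comparing the two ends gives $\gamma\mathcal N=2s$, $X=X_0$ and $e^{\gamma\Phi}=2\mathcal T$, which is Eq.~(\ref{read}).

For large $x$, expand $\ln\mathcal T$ as a convergent series of exponentials. Since $|d|<s$, the leading oscillatory term of $\gamma\rho$ is $-2C\,\partial_x^2[e^{-s(x-X)}\cos(Kx+\phi)]$, which is nonzero. There is no oscillatory term when $K=0$. The image thus fixes $s$, $|K|$ and $\gamma$, and with them the left side of Eq.~(\ref{read}). This fixes each of the pairs $(d,\zeta)$ and $(K,\phi)$ up to a sign. Reversing both pairs relabels the solitons, and reversing only $(K,\phi)$ is conjugation. The remaining parameters are the boost and the global phase.
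\end{proof}

The transformed image (\ref{read}) contains a pure cosine of constant amplitude. Its phase is the relative phase, whatever the amplitudes and the degree of overlap. The coefficient $\gamma$ is obtained also for equal amplitudes, where the temporal period carries no information about it \cite{Zhao}.

\medskip\noindent\emph{Any number of solitons.} We call an $N$-soliton snapshot $U$ \emph{readable} if it has the following two properties.
\begin{itemize}
\item[(i)] If an $M$-soliton snapshot $V$ with coefficient $\gamma'>0$ has the same image as $U$ on some interval, then $M=N$, $\gamma'=\gamma$, and $V$ is equivalent to $U$. The soliton parameters agree up to this equivalence and relabeling.
\item[(ii)] Every first-order variation of $(\gamma,\eta_j,k_j,x_j,\phi_j)$ that leaves the image unchanged on some interval is a combination of a global phase and a boost.
\end{itemize}
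Property (ii) implies that the other $4N-1$ parameters are locally Lipschitz functions of the image, measured in the $L^2$ norm of any window.

\begin{theorem}\label{main}
Let $N\ge2$, and suppose that the velocities are not all equal.
\begin{itemize}
\item[(a)] For any amplitudes and velocities, the snapshot is readable for all positions and phases outside a closed set of measure zero.
\item[(b)] Suppose that $\eta_1,\dots,\eta_N$ are linearly independent over $\mathbb Q$, and that the same holds for $k_2-k_1,\dots,k_N-k_1$. Then the snapshot is readable for all positions and phases, and hence at every time.
\item[(c)] Suppose that no point $\kappa_j$ is the orthocenter of a triangle formed by three others. Then, for any initial positions and phases, the snapshot is readable at all times outside a set with no finite accumulation point.
\end{itemize}
\end{theorem}

The hypothesis of (b) holds for almost all amplitudes and velocities. The hypothesis of (c) always holds for equal amplitudes, and also when only two velocities occur. In both cases the $\kappa_j$ lie on two parallel lines, whereas a triangle and its orthocenter, if they are four distinct points, cannot. Thus (c) covers identical solitons with equally spaced velocities.

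The proof takes place in the ring $R$ of finite sums $F=\sum a_\lambda e^{\lambda x}$ with $\lambda\in\mathbb C$ \cite{Ritt}. Its units are the monomials $ae^{\lambda x}$, and we write $F\sim G$ when $F/G$ is a monomial. Sums with exponents in a finitely generated group $\Lambda$ form a Laurent polynomial ring $R_\Lambda$, which has unique factorization. We use three elementary facts.
\begin{itemize}
\item[(F1)] The Newton polygon $P(F)\subset\mathbb C$, the convex hull of the exponents, satisfies $P(FG)=P(F)+P(G)$. So if $F$ divides $G$ and $P(G)\subset P(F)$, the quotient is constant. In particular, $F$ divides $F'$ only if $F$ is a monomial.
\item[(F2)] A homomorphism $\chi:\mathbb C\to\mathbb C^*$ defines a ring automorphism $F^\chi=\sum a_\lambda\chi(\lambda)e^{\lambda x}$, the \emph{twist}, which commutes with $d/dx$. Every homomorphism from a subgroup to $\mathbb C^*$ extends to such a $\chi$.
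\item[(F3)] The factors of a Laurent polynomial cannot involve new variables. Hence the factors in $R$ of an element of $R_\Lambda$ lie, up to monomials, in $R_{\Lambda/L}$ for some integer $L$. A trinomial with non-collinear exponents is therefore irreducible in $R$, because $1+Y^L+Z^L$ is irreducible for every $L$.
\end{itemize}
The vertices of $P(\tau_m)$ come from unique subsets $I$ in Eq.~(\ref{tau}), so this polygon does not depend on the nonzero numbers $b_j$. Since the $\kappa_j$ are not collinear, it is two-dimensional for $0<m<2N$.

We call $b\in(\mathbb C^*)^{2N}$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\tau_N$ and $\tau_{N+1}$ are irreducible in $R$;
\item[(R2)] $\tau_{N+1}\not\sim\tau_{N-1}$;
\item[(R3)] $\tau_N$ does not divide $Q=\tau_{N+2}\tau_{N-1}^2+\tau_{N-2}\tau_{N+1}^2$.
\end{itemize}
This definition does not require $b$ to have the physical form (\ref{data}).

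\begin{lemma}\label{L1}
A snapshot with regular $b$ is readable.
\end{lemma}

\begin{proof}
Write $\tau=\tau_N$, and let $\sigma_j$, $|j|\le M$, be the function (\ref{tau}) of $V$ with index $M+j$. By analyticity the two images agree for all $x$. We work in a ring $R_\Lambda$ that contains all these sums and their conjugates.

\emph{Step 1: the denominator.} Equation~(\ref{sol}) gives $\sigma_0'/\sigma_0=(\gamma'/\gamma)\tau'/\tau+\text{const}$. By (F1), every irreducible factor of $\sigma_0$ is a pole of the left side. The only pole of the right side is the prime $\tau$. Hence $\sigma_0\sim\tau^n$, and $n=\gamma'/\gamma$ is a positive integer.

\emph{Step 2: the numerator.} Equation~(\ref{toda}) now gives
\begin{equation}
\sigma_1\sigma_{-1}\sim\tau^{2n-2}\,\tau_{N+1}\tau_{N-1}.
\end{equation}
Up to monomials, the conjugation $F(x)\mapsto\overline{F(\bar x)}$ fixes $\tau$, exchanges $\tau_{N\pm1}$ and exchanges $\sigma_{\pm1}$. In particular $\tau_{N-1}$ is irreducible. The three primes on the right are distinct: this follows from (R2), and from the fact that $\tau\sim\tau_{N\pm1}$ would make $\tau$ divide $\tau'^2$. By unique factorization, after replacing $V$ by $\bar V$ if necessary,
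\begin{equation}\label{pm}
\sigma_{\pm1}\sim\tau^{n-1}\tau_{N\pm1}.
\end{equation}

\emph{Step 3: the nonlinear coefficient.} Suppose $n\ge2$. We obtain a contradiction from Laurent coefficients at a complex zero of $\tau$, in the spirit of the trivial-monodromy conditions of Ref.~\cite{DG}. The prime $\tau$ does not divide $Q\tau'$. By the Nullstellensatz there is a twist with $\tau^\chi(0)=0$ and $(Q\tau')^\chi(0)\ne0$. Twists preserve all our identities, so in this step we may assume that $x=0$ is a simple zero of $\tau$ and that $Q(0)\ne0$. By Eq.~(\ref{toda}), $\tau_{N\pm1}(0)\ne0$.

Let $\nu_j$ be the order of vanishing of $\sigma_j$ at $0$. Then $\nu_0=n$, $\nu_{\pm1}=n-1$ and $\nu_{\pm M}=0$. Whenever $\nu_j>0$, Eq.~(\ref{toda}) gives $\nu_{j+1}+\nu_{j-1}=2\nu_j-2$. So $\nu_j=n-j^2$ until the value $0$ is reached, and $n=p^2$ for an integer $p\ge2$.

For $|j|\le p$ expand
\begin{equation}
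w_j=(\ln\sigma_j)''=-\nu_jx^{-2}+\alpha_j+\beta_jx+O(x^2).
\end{equation}
The function $w_p=-\sigma_{p+1}\sigma_{p-1}/\sigma_p^2$ vanishes to order at least $\nu_{p-1}=2p-1\ge3$, so $\beta_p=0$. For $|j|<p$, Eq.~(\ref{toda}) gives $(\ln w_j)''=w_{j+1}-2w_j+w_{j-1}$. The coefficient of $x$ in this identity is
\begin{equation}
\beta_{j+1}-2\beta_j+\beta_{j-1}=-\frac{6\beta_j}{p^2-j^2}.
\end{equation}
The solutions with $\beta_p=0$ form a one-dimensional space, spanned by $j(p^2-j^2)$. Therefore $\beta_0=0$.

It follows that $w=(\ln\tau)''=w_0/n$ has no linear term at $0$, and neither has $(\ln w)''+2w$. But Eq.~(\ref{toda}) gives
\begin{equation}
(\ln w)''+2w=(\ln\tau_{N+1})''+(\ln\tau_{N-1})''=-\frac{\tau Q}{(\tau_{N+1}\tau_{N-1})^2},
\end{equation}
which has a simple zero at $0$. This contradiction shows that $n=1$, that is, $\gamma'=\gamma$.

\emph{Step 4: the soliton parameters.} We now have $\sigma_0=E_0\tau_N$ and $\sigma_1=E_0E_1\tau_{N+1}$ with monomials $E_0,E_1$. Thus $V=E_1U$, and $|V|=|U|$ forces $E_1=e^{i(\theta+k_0x)}$. Running Eq.~(\ref{toda}) downwards gives $\sigma_j=E_0E_1^j\tau_{N+j}$. Both chains must end at the same place, so $M=N$, $E_0=E_1^N$ and $\sigma_{1-N}=E_1\tau_1$. The exponents and coefficients of $\tau_1$ determine the $\kappa_j$ and $b_j$. This proves (i).

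\emph{Step 5: first-order variations.} Suppose $\delta\rho=0$. Then $(\delta\tau/\tau)'=(\delta\gamma/\gamma)\tau'/\tau+\text{const}$. The sum $\tau$ is not a monomial, so it has a complex zero. The residue there gives $\delta\gamma=0$, and hence $\delta\ln\tau$ is affine in $x$. Since $\tau_{N+1}\tau_{N-1}=-\gamma\rho\tau^2$, the sum $\delta\ln\tau_{N+1}+\delta\ln\tau_{N-1}$ is affine too.

Write $\delta\tau_{N+1}=F+xG$, where $F,G\in R_\Lambda$ have exponents in $P(\tau_{N+1})$. Clear denominators and compare powers of $x$. The prime $\tau_{N+1}$ then divides $F\tau_{N-1}$ and $G\tau_{N-1}$, so by (R2) it divides $F$ and $G$. By (F1) the quotients are constant, and $\delta\ln\tau_{N+1}$ is affine. Equation~(\ref{toda}) carries this property down to $\tau_1$. Hence all the $\delta\kappa_j$ are equal, and so are all the $\delta b_j/b_j$. By Eq.~(\ref{data}) both common values are imaginary. This proves (ii).
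\end{proof}

It remains to show that regularity is typical. Let $\mathbb K$ be the algebraically closed field of Puiseux series in $1/T$ over $\mathbb C$. Conditions (R1)--(R3) also make sense for sums with coefficients in $\mathbb K$.

\begin{lemma}\label{L2}
Fix the $\kappa_j$. There are finitely many polynomials in $b$ whose common zeros in $(\mathbb C^*)^{2N}$ are exactly the non-regular $b$. Their common zeros in $(\mathbb K^*)^{2N}$ are non-regular over $\mathbb K$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated by the $\kappa_j$, and let $F$ be $\tau_N$ or $\tau_{N+1}$. We first bound the denominators in (F3) independently of $b$, by an argument that goes back to Ritt and Gourin \cite{Ritt,Gourin}.

Suppose that $F$ is irreducible in $R_\Lambda$ but has a proper irreducible factor $A$ in some $R_{\Lambda/L}$. Normalize $A$ to have constant term $1$. Let $\Lambda'$ be generated by $\Lambda$ and the exponents of $A$, and let $q=[\Lambda':\Lambda]$. The twists of $A$ by the $q$ characters of $\Lambda'/\Lambda$ are pairwise non-associated irreducible factors of $F$. Their product is invariant, so it lies in $R_\Lambda$ and is associated to $F$. Hence $P(F)$ is a translate of $qP(A)$.

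Let $e_1,e_2$ be adjacent edge vectors of $P(F)$, and let $D$ be the index of $\mathbb Ze_1+\mathbb Ze_2$ in $\Lambda\cap(\mathbb Qe_1+\mathbb Qe_2)$. The vectors $e_1/q$ and $e_2/q$ lie in $\Lambda'$ and generate a subgroup of $\Lambda'/\Lambda$ of order at least $q^2/D$. So $q\le D$. Thus every reducible $F$ is already reducible in $R_{\Lambda/D!}$.

Newton polytopes in $\Lambda\otimes\mathbb R$ add under multiplication. Up to translation, only finitely many pairs $(S_1,S_2)$ of exponent sets can therefore occur for two non-monomial factors, and each pair satisfies $\conv S_1+\conv S_2=P(F)$. For each pair, the products of sums supported in $S_1$ and $S_2$ form a Zariski-closed cone, since they come from the image of a product of projective spaces. By elimination theory the same equations describe this cone over $\mathbb K$. If $F$ lies in the cone, (F1) forces its two factors to have polygons $\conv S_1$ and $\conv S_2$, so neither is a monomial. The failure of (R1) is thus an algebraic condition.

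If (R2) fails, the exponent of the monomial is fixed by the two polygons, and the condition is that two coefficient vectors are proportional. If (R3) fails, the exponents of the quotient lie in a fixed finite subset of $\Lambda$, and multiplication by $\tau_N$ is injective. Both failures are therefore expressed by the vanishing of minors. A finite union of algebraic sets is algebraic.
\end{proof}

Call real numbers $h_1,\dots,h_{2N}$ \emph{admissible} if, whenever four of the $\kappa_j$ are not collinear, the corresponding points $(\kappa_j,h_j)\in\mathbb R^3$ are not coplanar. This is an open and dense condition. The next lemma uses the method of dominant exponentials \cite{KW,MS}.

\begin{lemma}\label{L3}
If $h$ is rational and admissible and $b\in(\mathbb C^*)^{2N}$, then $(b_jT^{h_j})_j$ is regular over $\mathbb K$.
\end{lemma}

\begin{proof}
Identify $\mathbb C$ with $\mathbb R^2$. For $F=\sum a_\lambda e^{\lambda x}$ with $a_\lambda\in\mathbb K$ and for $\xi\in\mathbb R^2$, put
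\begin{equation}
\trop F(\xi)=\max_\lambda\,(\deg_Ta_\lambda+\xi\cdot\lambda).
\end{equation}
Let the initial form $\init_\xi F\in R$ be the sum of the maximizing terms, with each $a_\lambda$ replaced by its leading coefficient. Under multiplication, $\trop$ is additive and $\init_\xi$ is multiplicative.

Put $\ell_j(\xi)=h_j+\xi\cdot\kappa_j$. If three of the $\ell_j(\xi)$ coincide, their $\kappa_j$ are not collinear. Otherwise the three lifted points would be collinear, and any $\kappa_l$ off their line would violate admissibility. Admissibility then also prevents four of the $\ell_j(\xi)$ from coinciding.

The dominant subsets $I$ in Eq.~(\ref{tau}) consist of indices of the $m$ largest $\ell_j(\xi)$. There are one, two or three such subsets, and their exponents are distinct, so nothing cancels. Hence $\trop\tau_m$ is the sum of the $m$ largest $\ell_j$, and $\init_\xi\tau_m$ is a monomial, a binomial, or a trinomial with non-collinear exponents.

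The polygons of the initial forms subdivide $P(\tau_m)$ \cite{MS}. For $0<m<2N$ this subdivision is therefore a triangulation. Each triangle corresponds to one point $\xi$. Each edge corresponds to a segment or ray $J$, whose endpoints correspond to the adjacent triangles, and $\trop\tau_m$ is affine on $J$.

Suppose $\tau_m=AB$. Call a factor \emph{active} at $\xi$ if its initial form there is not a monomial. By (F3), exactly one factor is active at each triangle. On $J$, the convex functions $\trop A$ and $\trop B$ have an affine sum, so both are affine. A term that is maximal at an interior point of $J$ is then maximal on all of $J$. Consequently, a factor active at an interior point of $J$ is active at its endpoints.

At least one factor is active at each interior point of $J$, so adjacent triangles have the same active factor. Any two triangles are joined by a chain of adjacent ones, so one factor, say $A$, is active at all of them. Then $B$ is active at no triangle, hence on no edge, hence nowhere. A sum with two or more terms is active somewhere, so $B$ is a monomial. This proves (R1).

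Now take $\xi$ corresponding to a triangle of $\tau_N$, and order the values as $\ell_{(1)}\ge\dots\ge\ell_{(2N)}$. The triple tie occupies either the ranks $N,N+1,N+2$ or the ranks $N-1,N,N+1$.

In the first case $\init_\xi\tau_{N+1}$ is a trinomial, while $\init_\xi\tau_{N-1}$ and $\init_\xi\tau_{N+2}$ are monomials. This gives (R2). The value of $\trop$ for the first term of $Q$ exceeds that for the second by $\ell_{(N-1)}-\ell_{(N)}>0$. So $\init_\xi Q$ is a monomial, which the trinomial $\init_\xi\tau_N$ cannot divide. This gives (R3).

In the second case $\init_\xi\tau_{N-1}$ is a trinomial, while $\init_\xi\tau_{N+1}$ and $\init_\xi\tau_{N-2}$ are monomials. The second term of $Q$ dominates by $\ell_{(N+1)}-\ell_{(N+2)}>0$, and the same conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{L1} it suffices to prove regularity.

(a) By Lemma~\ref{L3}, some polynomial of Lemma~\ref{L2} is nonzero. When $x_j$ and $\phi_j$ are allowed to be complex, Eq.~(\ref{data}) covers all of $(\mathbb C^*)^{2N}$. So this polynomial is a nonzero analytic function of the real parameters $(x_j,\phi_j)$. Its zero set is closed and has measure zero.

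(b) The hypothesis makes the $2N-1$ differences $\kappa_j-\kappa_1$ linearly independent over $\mathbb Q$. Any two vectors in $(\mathbb C^*)^{2N}$ are then related by $b_j'=c\,\chi(\kappa_j)b_j$ for some constant $c$ and some $\chi$ as in (F2). This replaces $\tau_m$ by $c^m\tau_m^\chi$ and $Q$ by $c^{3N}Q^\chi$, so it preserves regularity. One regular $b$ exists by (a), and hence all are regular.

(c) Four non-collinear points, say $\kappa_1,\dots,\kappa_4$, satisfy a real relation $\sum c_j=\sum c_j\kappa_j=0$ that is unique up to scale. Their lifts are coplanar exactly when $\sum c_jh_j=0$.

We claim that $\sum c_j\kappa_j^2\ne0$. Otherwise all $c_j$ are nonzero, by the Vandermonde determinant, so no three of the points are collinear. Also, any real part of a quadratic polynomial that vanishes at three of the points vanishes at the fourth. The product of the equations of two perpendicular lines is such a real part. Applying this to each side of the triangle $\kappa_1\kappa_2\kappa_3$ and its altitude shows that $\kappa_4$ is the orthocenter, contrary to the hypothesis.

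Hence $h_j=\operatorname{Re}(z\kappa_j^2)$ is admissible for generic $z\in\mathbb C$. The group generated by the $\kappa_j^2$ is free of finite rank. We may therefore replace $\operatorname{Re}(z\,\cdot)$ on this group by a nearby additive map $h$ with rational values, such that $h_j=h(\kappa_j^2)$ is still admissible.

Suppose that the non-regular times have a finite accumulation point. Then every polynomial of Lemma~\ref{L2} vanishes identically in $t$ at $b_j(0)e^{i\kappa_j^2t}$. Distinct exponentials are linearly independent, so the terms of each frequency cancel separately. The polynomials then vanish at $b_j(0)T^{h_j}$ as well, which contradicts Lemma~\ref{L3}.
\end{proof}

The proof also gives a reconstruction procedure for regular snapshots. By Step~1, $\gamma$ is the smallest positive number for which $e^{\gamma\Phi}$ is a finite sum of exponentials, and this sum is $\tau_N$ up to a monomial. The sum $\tau_N'^2-\tau_N\tau_N''$ has exactly two irreducible factors, and either one, suitably normalized, serves as the numerator of $U$. Running Eq.~(\ref{toda}) downwards then counts the solitons and produces $\tau_1$, which lists their parameters.

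\section{Application to the measurement of gravity}

Gravity adds the term $-\frac12gxU$ to the left side of Eq.~(\ref{nls}). If $U_0$ solves Eq.~(\ref{nls}), then
\begin{equation}
U(x,t)=e^{-i(gtx/2+g^2t^3/12)}\,U_0(x+\tfrac12gt^2,t)
\end{equation}
solves the new equation \cite{ChenLiu}. A falling multisoliton snapshot is thus a translated and boosted free one, and both theorems apply to it unchanged.

In the scheme of Ref.~\cite{Zhao}, two solitons are released from rest. The lower one falls a distance $H$, is reflected by a mirror, and meets the upper one. As in that work, we assume an ideal reflection that leaves a two-soliton state. The relative velocity is then $2\sqrt{2gH}$, so
\begin{equation}\label{grav}
g=\frac{K^2}{2H}.
\end{equation}
Reference~\cite{Zhao} obtains $K$ by counting $n$ fringe spacings over a length $L$ and setting $K=2\pi n/L$. The visible fringes, however, are not equally spaced.

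To see this, take $K>0$ and equal amplitudes $\eta_1=\eta_2=\eta$ at full overlap, $x_1=x_2=0$. Put $\epsilon=2\eta/K$ and $\psi=(Kx+\phi)/2$. Equation~(\ref{T}) becomes $\mathcal T=2|F|^2$ with $F=\cosh\eta x+i\epsilon\sin\psi$. Direct substitution gives $\operatorname{Re}(F''\bar F)=|F'|^2$, so $\gamma\rho=4[\operatorname{Im}(F'/F)]^2$. Explicitly,
\begin{equation}
\gamma\rho=4\eta^2\left[\frac{\cosh\eta x\cos\psi-\epsilon\sinh\eta x\sin\psi}{\cosh^2\eta x+\epsilon^2\sin^2\psi}\right]^2 .
\end{equation}
The dark fringes therefore lie exactly at the solutions of
\begin{equation}
Kx+\phi+2\arctan(\epsilon\tanh\eta x)\equiv\pi\pmod{2\pi}.
\end{equation}
If the count runs between dark fringes at $x=\pm L/2$, it returns
\begin{equation}
\frac{g_{\rm count}}{g}=\left[1+\frac{4}{KL}\arctan\!\Big(\epsilon\tanh\frac{\eta L}{2}\Big)\right]^2 .
\end{equation}
Take $n=500$, as in Ref.~\cite{Zhao}, and a window of two soliton widths, $\eta L=2$. The relative bias is then about $2.5\times10^{-6}$, far above the precision of $10^{-10}$ estimated there.

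The cosine in Eq.~(\ref{read}) has wave number exactly $K$. Inserting this value in Eq.~(\ref{grav}) removes the bias entirely within the model. The readout needs no calibration of the scattering length, no balance between the two solitons, and no timing of the image to the center of the collision.

\section{Conclusion and discussion}

We have shown that one density image of interfering bright solitons generically fixes their number, the nonlinear coefficient and the wave function, up to the symmetries that no image can detect. For almost all amplitudes and velocities there is no exceptional instant. For two solitons the readout is explicit at all times. The results concern Eq.~(\ref{nls}) only, so they apply equally to a single intensity trace of a multisoliton in an ideal optical fiber.

Some hypothesis is necessary. The profile $\sech x$ is a $p$-soliton snapshot for $\gamma=p^2$ and every positive integer $p$ \cite{SY}, so it determines neither $N$ nor $\gamma$. In this example all velocities coincide. We have not treated that case, nor solitons with repeated eigenvalues. For $N\ge3$ we do not know whether uniqueness actually fails at non-regular snapshots, or whether the orthocenter condition in Theorem~\ref{main}(c) can be dropped.

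The stability statement is local, and we have not estimated its constant. It should deteriorate as the solitons separate, since the relative phases are then visible only in exponentially small tails. We have also assumed that no radiation is present. Finally, the treatment is mean-field, and quantum phase diffusion limits the sensitivity of soliton interferometers \cite{Haine}. A precision estimate for an actual device would have to include these effects.

\begin{thebibliography}{99}
\bibitem{McDonald} G. D. McDonald \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 013002 (2014).
\bibitem{Nguyen} J. H. V. Nguyen, P. Dyke, D. Luo, B. A. Malomed, and R. G. Hulet, Nat. Phys. \textbf{10}, 918 (2014).
\bibitem{Wales} O. J. Wales \emph{et al.}, \emph{Splitting and recombination of bright-solitary-matter waves}, arXiv:1906.06083.
\bibitem{Polo} J. Polo and V. Ahufinger, Phys. Rev. A \textbf{88}, 053628 (2013).
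\bibitem{Helm} J. L. Helm, S. L. Cornish, and S. A. Gardiner, Phys. Rev. Lett. \textbf{114}, 134101 (2015).
\bibitem{Zhao} L.-C. Zhao, G.-G. Xin, Z.-Y. Yang, and W.-L. Yang, \emph{Atomic bright soliton interferometry}, arXiv:1804.01951.
\bibitem{Zhao16} L.-C. Zhao, L. Ling, Z.-Y. Yang, and J. Liu, Nonlinear Dyn. \textbf{83}, 659 (2016).
\bibitem{Qin} Y.-H. Qin, Y. Wu, L.-C. Zhao, and Z.-Y. Yang, \emph{Interference properties of two-component matter wave solitons}, arXiv:1809.10926.
\bibitem{Pineau} B. Pineau, J. P. G. Ramos, and M. A. Taylor, \emph{Phase retrieval for Schr\"odinger evolutions}, arXiv:2609.30511.
\bibitem{Aref} V. Aref, \emph{Control and detection of discrete spectral amplitudes in nonlinear Fourier spectrum}, arXiv:1605.06328.
\bibitem{Dremov} S. Dremov, R. Mullyadzhanov, and A. Gelash, \emph{Eigenvalue-based approach to manipulate and reconstruct nonlinear pulses: towards soliton tomography}, arXiv:2607.12339.
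\bibitem{KW} Y. Kodama and L. Williams, \emph{KP solitons and total positivity for the Grassmannian}, arXiv:1106.0023.
\bibitem{CK} S. Chakravarty and Y. Kodama, \emph{Construction of KP solitons from wave patterns}, arXiv:1309.2689.
\bibitem{BP} R. Beinert and G. Plonka, \emph{Sparse phase retrieval of one-dimensional signals by Prony's method}, arXiv:1701.08947.
\bibitem{Bruck} Yu. M. Bruck and L. G. Sodin, Opt. Commun. \textbf{30}, 304 (1979).
\bibitem{Hayes} M. H. Hayes, IEEE Trans. Acoust. Speech Signal Process. \textbf{30}, 140 (1982).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{HOS} R. Hirota, Y. Ohta, and J. Satsuma, Prog. Theor. Phys. Suppl. \textbf{94}, 59 (1988).
\bibitem{Ritt} J. F. Ritt, Trans. Amer. Math. Soc. \textbf{29}, 584 (1927).
\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Commun. Math. Phys. \textbf{103}, 177 (1986).
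\bibitem{Gourin} E. Gourin, Trans. Amer. Math. Soc. \textbf{32}, 485 (1930).
\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to Tropical Geometry} (American Mathematical Society, 2015), Sec.~3.1.
\bibitem{ChenLiu} H.-H. Chen and C.-S. Liu, Phys. Rev. Lett. \textbf{37}, 693 (1976).
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
\bibitem{Haine} S. A. Haine, \emph{Quantum noise in bright soliton matterwave interferometry}, arXiv:1703.00435.
\end{thebibliography}

\end{document}
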